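# Norm inflation from zero data: sharp non-uniqueness for the nonlinear heat equation in Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chevyrev, Oh and Wang proved that solutions of $\partial_tu-\Delta u+u^3=0$ with small data in $\mathcal C^{-2/3}$ can become large in a short time. We show that the datum can be exactly zero. More generally, the classical solutions that attain any prescribed datum approximate every solution of the equation at positive times. This holds on $\mathbb R^d$ and $\mathbb T^d$, for every real power $p>1$ and both signs, in the optimal range of spaces $B^s_{\infty,q}$. On the torus we also determine exactly which spaces $B^s_{r,q}$ exhibit norm inflation with infinite loss of regularity for the defocusing cubic equation.

## 1. Introduction

Let $M=\mathbb R^d$ or $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, let $p>1$ be real, and let $\sigma=\pm1$. We consider real solutions of
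$$\partial_tu-\Delta u=F(u),\qquad F(u)=\sigma|u|^{p-1}u. \tag{1}$$
The sign $\sigma=-1$ is *defocusing*.

Let $E$ be the space of bounded uniformly continuous functions on $M$. A *solution on an interval $I$* is a function $u\in C(I;E)$ satisfying Duhamel's formula between any two times of $I$. Solutions on $(0,T]$ are classical, and they are $C^\infty$ if $p$ is an odd integer.

We write $S_tg$ for the solution with datum $g\in E$, and use its standard local existence, blow-up alternative and continuous dependence in $E$. If $\sigma=-1$, solutions are global, and comparison gives
$$|u(t,x)|\le((p-1)t)^{-1/(p-1)}. \tag{2}$$

Throughout, $X=B^s_{r,q}(M)$ with $1\le r,q\le\infty$, and $r=\infty$ if $M=\mathbb R^d$. We write $\mathring X$ for the closure of $C_b^\infty$ in $X$, which equals $X$ if $q<\infty$. The $P_j$, $j\geq 0$, are the Littlewood–Paley projectors, and $\mathcal C^s=B^s_{\infty,\infty}$.

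### 1.1 Previous results

Norm inflation with infinite loss of regularity is the following property.

> **(I)** For every $\varepsilon>0$ there are $u_0\in C_b^\infty$ and $t\in(0,\varepsilon)$ with $\|u_0\|_X<\varepsilon$ and $\|P_0S_tu_0\|_\infty>\varepsilon^{-1}$.

Chevyrev, Oh and Wang [COW] proved (I) for $p=3$ and $X=\mathcal C^s$, $s\le-2/3$. They indicate extensions to other integer powers and to general base points. They also indicate an extension to $B^s_{r,q}(\mathbb T^d)$ when $s<-2/3$, or $s=-2/3$ and $q>3$, and note well-posedness in $B^{-2/3}_{\infty,3}$. See [CM, §1] for a recent account, including higher odd powers.

For the focusing equation with integer $p>1+2/d$, Brandolese and Cortez [BC] obtained blow-up from small data in $\dot B^{-2/p}_{dp(p-1)/2,q}$, $q>p$. Diebou and Phuc [DP] proved small-data global existence at $q=p$.

These instability results do not produce two solutions with the same datum. For the focusing sign and a range of powers, Haraux and Weissler [HW] found nonzero self-similar solutions with zero datum. Those attain the datum only in scaling-supercritical norms. For the defocusing sign, solutions in $L^p_{t,x}$ are unique (see [BF] and [DY]). I know of no earlier example of a nonzero solution of the defocusing equation that tends to zero in distributions as $t\downarrow0$.

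For the Navier–Stokes equations, inverse cascades give non-uniqueness of smooth solutions. This was shown by Coiculescu and Palasek [CP] and by Cheskidov, Dai and Palasek [CDP]. Chen, Liu and Yin [CLY] obtained two solutions in $C_tB^{-1}_{\infty,q}$, $q>2$, for a dense set of data.

### 1.2 New results

We consider two much stronger properties than (I). Each is required **for every** $f\in\mathring X$, **every** solution $v$ on an interval $(0,T]$, and every $\varepsilon\in(0,T)$.

> **(A)** There is $u_0\in C_b^\infty$ with $\|u_0-f\|_X<\varepsilon$ such that $S_tu_0$ exists on $[0,T]$ and $\sup_{\varepsilon\le t\le T}\|S_tu_0-v(t)\|_\infty<\varepsilon$.

> **(N)** There is a solution $u$ on $(0,T]$ with $\lim_{t\downarrow0}\|u(t)-f\|_X=0$ and $\sup_{\varepsilon\le t\le T}\|u(t)-v(t)\|_\infty<\varepsilon$.

Taking $v$ large and constant in space shows that (A) implies (I). Property (N) gives the same inflation with datum exactly zero. It also gives infinitely many solutions in $C([0,T];X)$ for each datum.

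**Theorem 1.** *Let $M=\mathbb R^d$ or $\mathbb T^d$, $p>1$, $\sigma=\pm1$ and $X=B^s_{\infty,q}$.*

*(a) If $s<-2/p$, or $s=-2/p$ and $q>p$, then (A) and (N) hold. For $f\in X\setminus\mathring X$, (N) holds in the modified form that $u$ is bounded in $X$ and $u(t)\to f$ in $B^{s'}_{\infty,q}$ for all $s'<s$.*

*(b) In all other cases (I) fails, and two solutions on $(0,T]$ with the same limit in $X$ at $t=0$ coincide.*

For the equation of [COW] this yields the following.

**Corollary 2.** *For every $\varepsilon\in(0,1)$, the equation $\partial_tu-\Delta u+u^3=0$ has a solution $u\in C^\infty((0,\infty)\times M)\cap C([0,\infty);\mathcal C^{-2/3})$ with $u(0)=0$ and*
$$u(t,x)\ge(1-\varepsilon)(2t)^{-1/2}\qquad\text{for all }t\ge\varepsilon,\ x\in M.$$

By (2), no solution exceeds $(2t)^{-1/2}$. Note that $\mathcal C^{-2/3}$ is scaling-subcritical.

To treat the full Besov scale, put $\alpha=2/(p-1)$ and
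$$s_*=-\frac2p+\min(d,\alpha)\Big(\frac1r-\frac1p\Big)_+,\qquad
q_*=\begin{cases}r&\text{if }r<p\text{ and }d>\alpha,\\ p&\text{otherwise.}\end{cases}$$
Call $X$ *borderline* if $r<p$ and $s=s_*=d/r-d$. This can happen only when $r=1$ or $d=\alpha$.

**Theorem 3.** *Let $X=B^s_{r,q}(\mathbb T^d)$.*

*(a) Let $\sigma=\pm1$, and suppose $s<s_*$, or $s=s_*$ and $q>q_*$. If $X$ is not borderline, then (A) and (N) hold. If $X$ is borderline, then (A) holds, except possibly when $d=\alpha\ge2$.*

*(b) Let $\sigma=-1$, and suppose $s>s_*$, or $s=s_*$ and $q\le q_*$. Then $X$ embeds in $Y=L^1+B^{-2/p}_{p,p}$, and for $u_0,\tilde u_0\in E$,*
$$\sup_{0\le t\le1}\|S_tu_0-S_t\tilde u_0\|_Y\lesssim(1+\|u_0\|_Y+\|\tilde u_0\|_Y)^{p-1}\|u_0-\tilde u_0\|_Y. \tag{3}$$
*Consequently (I) fails, and two solutions with the same limit in $X$ at $t=0$ coincide.*

For $p=3$ we have $\alpha=1$, so no case of (I) is left open. For the defocusing cubic equation on $\mathbb T^d$, put $s_*=\max(-\frac23,\frac1r-1)$. Then **(I) holds if and only if**
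$$s<s_*,\qquad\text{or}\qquad s=s_*\ \text{ and }\ q>\begin{cases}3,&d=1,\\ \min(r,3),&d\ge2.\end{cases}$$
For $r<3$ this extends the range in [COW]. In particular, in every dimension, both (I) and non-uniqueness hold in $H^s(\mathbb T^d)$ exactly when $s<-1/2$.

Finally, regularizing the datum does not select a solution.

**Theorem 4.** *Let $M=\mathbb T^d$ and $\sigma=-1$, and suppose (A) holds. Let $J_n:\mathring X\to E$ be bounded linear operators with $J_ng\to g$ uniformly for smooth $g$, such as mollifiers or Fourier truncations. Then for every $f$ in a dense $G_\delta$ subset of $\mathring X$, every solution on $(0,\infty)$ is the locally uniform limit of a subsequence of $(S_tJ_nf)_n$.*

We do not claim (N) in the borderline spaces. Nor does Theorem 3(b) assert that the flow is bounded in $X$ itself.

**Method.** A lattice of high-frequency bumps makes the solution jump almost instantly by a prescribed small function (§3). Many such jumps at separated frequencies carry the solution along any segment, at arbitrarily small cost in $X$ (§4). Iterating towards $t=0$ gives (N) (§5).

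High-to-low transfer with a gain from many separated frequencies goes back to Bourgain and Pavlović [BP], and is used in [BC, COW, CLY]. The idea of iterating such transfers infinitely often is from [CP, CDP]. Theorem 3(b) adapts the $L^1$ method used for measure data in [BF, BaP].

## 2. Preliminaries

Functions on $\mathbb T^d$ are viewed as periodic functions on $\mathbb R^d$. Let $G_t$ be the heat kernel of $\mathbb R^d$, let $1/r'=1-1/r$, and put
$$\mathcal I[Q](t)=\int_0^te^{(t-t')\Delta}Q(t')\,dt'.$$
We use the following standard facts; see [BCD, Ch. 2] and [LR, Thm. 5.3].

**(B1)** For $s<0$ we may and do take
$$\|f\|_X=\big\|\,t^{-s/2}\|e^{t\Delta}f\|_r\big\|_{L^q((0,1),dt/t)}.$$
Thus $\|f\|_X\lesssim\|f\|_\infty$, the heat semigroup is contractive on $X$, and $|f|\le g$ implies $\|f\|_X\le\|g\|_X$.

**(B2)** If $\widehat w_j$ is supported in $2^j\mathcal A$, $j\ge0$, for a fixed annulus $\mathcal A$, then $\|\sum_jw_j\|_X\lesssim\|(2^{js}\|w_j\|_r)_j\|_{\ell^q}$.

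**(B3)** If each $P_j$ annihilates all but at most one of $w^1,\dots,w^K$, then $\|\sum_kw^k\|_X\lesssim K^{1/q}\max_k\|w^k\|_X$.

The first lemma replaces the power series expansion of [COW].

**Lemma 5.** *For $0<\eta\le1/4$ there is $c_\eta>0$ with the following property. Let $0<\theta\le1\le R$, let $f,w\in E$ with $\|f\|_\infty\le R$, and put $h=e^{t\Delta}w$. Let $Q\ge|h|^p$ be bounded and measurable, and put $V=\mathcal I[Q]$. Suppose*
$$\kappa:=\int_0^\tau\|V(t)\|_\infty^{p-1}dt\le c_\eta,\qquad \tau R^p\le c_\eta\theta.$$
*Then $S_t(f+w)$ exists on $[0,\tau]$, and $z=S_t(f+w)-e^{t\Delta}f-h$ satisfies there, pointwise,*
$$|z-\mathcal I[F(h)]|\le2\eta(V+\theta),\qquad |z|\le2(V+\theta).$$

*Proof.* The mean value theorem and Young's inequality give
$$|F(a+b)-F(a)|\le\eta|a|^p+C_\eta|b|^p. \tag{4}$$
Since $Q\ge0$,
$$e^{t'\Delta}V(t)\le V(t+t'), \tag{5}$$
and hence $\mathcal I[V^p]\le\kappa V$ on $[0,\tau]$.

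We have $z=\mathcal I[F(h+e^{t\Delta}f+z)]$. As long as $|z|\le2(V+\theta)$, inequality (4) gives
$$|z-\mathcal I[F(h)]|\le\eta V+C_\eta'(\kappa V+\tau R^p)\le2\eta V+\eta\theta,$$
provided $c_\eta$ is small. Thus $|z|\le\frac32V+\frac14\theta$, which improves the assumed bound by at least $\theta$. Both $z$ and $V$ are continuous in time with values in $L^\infty$, and $z(0)=0$. So the bound persists, and the blow-up alternative gives existence up to time $\tau$. ∎

Let $\mathcal S_0$ be the space of real Schwartz functions $\psi$ with $\widehat\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. For $\psi\in\mathcal S_0$ there is $c>0$ such that
$$|e^{t\Delta}\psi(x)|\lesssim_Ne^{-ct}(1+|x|)^{-N}\quad\text{for all }N. \tag{6}$$

**Lemma 6.** *There is $\psi\in\mathcal S_0$ with $m(\psi):=\int_0^\infty\!\int_{\mathbb R^d}F(e^{t\Delta}\psi)\,dx\,dt=1$.*

*Proof.* The functional $m$ is odd and positively homogeneous of degree $p$, so it suffices to show $m\not\equiv0$. Suppose $m\equiv0$ and fix $\psi\ne0$ in $\mathcal S_0$. Differentiating $m(\psi+a\chi)$ at $a=0$ gives $\int\Gamma\chi=0$ for all $\chi\in\mathcal S_0$, where
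$$\Gamma=\int_0^\infty e^{t\Delta}\big(|e^{t\Delta}\psi|^{p-1}\big)dt.$$
By (6), $\Gamma\in L^1$. So $\widehat\Gamma$ is continuous and vanishes away from the origin. This contradicts $\int\Gamma>0$. ∎

Fix this $\psi$ and put $\Psi(t,x)=e^{t\Delta}\psi(x)$.

Let $\rho(x)=c_d(1+|x|^2)^{-(d+1)/2}$ be the Poisson kernel and $\rho_a=a^{-d}\rho(\cdot/a)$. Then $\rho_a*\rho_b=\rho_{a+b}$, $G_t\lesssim\rho_{\sqrt t}$, and $\rho_a\le(b/a)^d\rho_b$ for $a\le b$. Therefore $e^{(t-t')\Delta}\rho\lesssim(1+\sqrt{t'})^d\rho_{1+\sqrt t}$, and so
$$\mathcal I[e^{-ct}\rho](t)\lesssim\rho_{1+\sqrt t}. \tag{7}$$

## 3. One small jump

In §§3–4, $X$ is any space for which Theorem 1(a) or Theorem 3(a) asserts (A). For $r=\infty$ we have $s_*=-2/p$ and $q_*=p$. If $X$ is not borderline, then $s<0$, so (B1) applies.

**Proposition 7.** *Assume also $q>q_*$. For each $\delta>0$ there is $C_\delta$ with the following property. Let $0<\theta\le1\le R$, and let $\phi\in E$ with $\|\phi\|_\infty\le\theta$.*

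*For every sufficiently large integer $n$ there is $w\in C_b^\infty$, with compact spectrum contained in $\{|\xi|\gtrsim n\}$, such that*
$$\|w\|_X\le C_\delta\theta^{1/q_*}. \tag{8}$$
*With $\tau=1/n$, for every $f\in E$ with $\|f\|_\infty\le R$, the solution $S_t(f+w)$ exists on $[0,\tau]$ and*
$$\|S_\tau(f+w)-e^{\tau\Delta}f-\phi\|_\infty\le\delta\theta. \tag{9}$$
*If $X$ is not borderline, then also*
$$\sup_{0\le t\le\tau}\|S_t(f+w)-e^{t\Delta}f\|_X\le C_\delta\theta^{1/q_*}. \tag{10}$$

*Proof.* Let $L\ge1$ be a parameter, to be chosen in terms of $\delta$. Implicit constants depend only on $d,p,X,\psi$, unless a subscript indicates otherwise.

**Step 1: the datum.** Put $\ell=2\pi/n$ and $x_k=\ell k$ for $k\in\mathbb Z^d$. Choose powers of two $\lambda_k$, depending only on $k$ modulo $n\mathbb Z^d$, as follows.

- **Case 1:** $r\ge p$. All $\lambda_k$ equal one $\lambda\in[L/\ell,2L/\ell]$.
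- **Case 2:** $r<p$ and $d>\alpha$. All $\lambda_k$ equal one $\lambda$ with $\theta\ell^d\lambda^{d-\alpha}\in[2^{-d}/L,1/L]$. Here $s_*=-\alpha/r'$.
- **Case 3:** $r<p$, and either $d<\alpha$ or $d=\alpha=1$. The $n^d$ residue classes receive the distinct values $2^j$, $n^d<j\le2n^d$.
- **Case 4:** $r<p$, $d=\alpha\ge2$ and $s<s_*$. All $\lambda_k$ equal $\lambda=2^n$.

For large $n$ we have $\ell\lambda_k\ge L$ for all $k$. In Case 2 this holds because $\lambda\to\infty$ and $(\ell\lambda)^d\sim\lambda^\alpha/(L\theta)$.

Let $\Lambda=\max_k\lambda_k$ and $b_k=|\phi(x_k)|^{1/p}\operatorname{sgn}\phi(x_k)$. Define
$$h_k(t,x)=b_k(\ell^d\lambda_k^{d+2})^{1/p}\,\Psi\big(\lambda_k^2t,\lambda_k(x-x_k)\big),\qquad h=\sum_kh_k,\qquad w=h(0).$$
Then $h=e^{t\Delta}w$. The function $w\in C_b^\infty$ has the required spectrum, and it is periodic if $\phi$ is.

**Step 2: proof of (8).** Let $N_\lambda$ be the number of residue classes with $\lambda_k=\lambda$, and let $w_\lambda$ be the corresponding part of $w$. Since $\ell\lambda\ge1$, (6) gives $\|w_\lambda\|_\infty\lesssim(\theta\ell^d\lambda^{d+2})^{1/p}$. On the torus, $\|w_\lambda\|_1$ obeys the same bound multiplied by $N_\lambda\lambda^{-d}$. Interpolation and (B2) give
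$$\|w\|_X\lesssim(\theta\ell^d)^{1/p}\Big\|\big(\lambda^{s+(d+2)/p-d/r}N_\lambda^{1/r}\big)_{\lambda:\,N_\lambda\ne0}\Big\|_{\ell^q}.$$
In Case 3 the exponent of $\lambda$ is $s-s_*\le0$, so this is $\lesssim\theta^{1/p}n^{d/q-d/p}\le\theta^{1/p}$.

In the other cases it is $\lesssim\theta^{1/p}\lambda^{s+2/p}(\ell\lambda)^{d/p-d/r}$, which is

- $\lesssim_L\theta^{1/p}$ in Case 1;
- $\lesssim_L\theta^{1/r}\lambda^{s-s_*}$ in Case 2;
- $\lesssim\theta^{1/p}n^d2^{n(s-s_*)}$ in Case 4.

This proves (8), with a constant depending on $L$.

**Step 3: a majorant.** Given $x$, let $x_{k_0}$ be a nearest lattice point. Then $|x-x_k|\ge\ell|k-k_0|/2$, so
$$\sum_{k\ne k_0}\rho(\lambda_k(x-x_k))\lesssim L^{-1}. \tag{11}$$
Put
$$Q_0(t,x)=\theta\ell^d\sum_k\lambda_k^{d+2}e^{-c\lambda_k^2t}\rho(\lambda_k(x-x_k)).$$
By (6), $|\Psi|\lesssim e^{-ct/p}\rho^{1+1/p}$, and hence $|h_k|\lesssim Q_0^{1/p}\rho(\lambda_k(x-x_k))$. So $|h_{k_0}|\lesssim Q_0^{1/p}$ and $\sum_{k\ne k_0}|h_k|\lesssim L^{-1}Q_0^{1/p}$.

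Thus $Q=C_0Q_0$, with a suitable constant $C_0$ independent of $L$, satisfies
$$|h|^p\le Q,\qquad\sum_k|h_k|^p\le Q,\qquad\Big|F(h)-\sum_kF(h_k)\Big|\lesssim L^{-1}Q. \tag{12}$$
For $t\ge\tau/2$ we have $\lambda_k^2t\ge\lambda_k/4\pi$, because $\lambda_k\ge n/2\pi$. Therefore
$$\sup_{t\ge\tau/2}\|Q(t)\|_\infty\to0\quad\text{as }n\to\infty. \tag{13}$$

**Step 4: bounds on $V=\mathcal I[Q]$.** By (7) and scaling,
$$V(t,x)\lesssim\theta\ell^d\sum_k\rho_{a_k}(x-x_k),\qquad a_k=\lambda_k^{-1}+\sqrt t.$$
Comparison with an integral gives
$$\ell^d\sum_k\rho_a(x-x_k)\lesssim1\quad\text{for }a\ge\ell. \tag{14}$$
If $\sqrt t\ge\ell$, then $\rho_{a_k}\lesssim\rho_{2\sqrt t}$, so $V\lesssim\theta$. If $\sqrt t<\ell$, then $a_k\le2\ell$. We then use $\rho_a\lesssim a^{-d}$ for $k=k_0$, and $\rho_a(y)\lesssim a|y|^{-d-1}$ for $k\ne k_0$. In both cases,
$$\|V(t)\|_\infty\lesssim\theta\big(1+\ell^d(\Lambda^{-1}+\sqrt t)^{-d}\big). \tag{15}$$
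In particular $\|V(\tau)\|_\infty\lesssim\theta$ for large $n$.

Since $d(p-1)=2d/\alpha$, the quantity $\kappa$ of Lemma 5 satisfies
$$\kappa\lesssim\tau+(\theta\ell^d)^{p-1}\int_0^\tau(\Lambda^{-1}+\sqrt t)^{-2d/\alpha}dt.$$
The last term is

- $\lesssim_L\tau$ in Case 1;
- $\lesssim(\theta\ell^d\Lambda^{d-\alpha})^{p-1}\le L^{1-p}$ in Case 2;
- $\lesssim\ell^{d(p-1)}$ in Case 3 with $d<\alpha$;
- $\lesssim\ell^2\log\Lambda\lesssim1/n$ in Cases 3 and 4 with $d=\alpha$.

So in every case
$$\limsup_{n\to\infty}\kappa\lesssim L^{1-p}. \tag{16}$$

Next we show that, if $X$ is not borderline,
$$\sup_{t\ge0}\|V(t)\|_X\lesssim_L\theta^{1/q_*}. \tag{17}$$
In Case 1 this follows from $\|V\|_\infty\lesssim_L\theta$. In the other cases $M=\mathbb T^d$ and $\|V(t)\|_1\le\iint Q\lesssim\theta$. By (5), (15) and interpolation,
$$\|e^{t'\Delta}V(t)\|_r\lesssim\theta+\theta\ell^{d/r'}(\Lambda^{-1}+\sqrt{t'})^{-d/r'}.$$
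If $-s>d/r'$, then (B1) gives $\|V(t)\|_X\lesssim\theta$. This covers the non-borderline spaces of Cases 3 and 4, and those of Case 2 with $r=1$. In Case 2 with $r>1$, we use $s\le-\alpha/r'<0$ and $\alpha<d$ to get
$$\|V(t)\|_X\lesssim\theta+\theta(\ell^d\Lambda^{d-\alpha})^{1/r'}\lesssim\theta^{1/r}.$$
This proves (17).

**Step 5: the main term.** We claim that
$$\Big\|\mathcal I\Big[\sum_kF(h_k)\Big](\tau)-\phi\Big\|_\infty\to0\quad\text{as }n\to\infty. \tag{18}$$
By (12) and (13), the times in $[\tau/2,\tau]$ contribute $o(1)$. After a change of variables, the remaining times contribute $\sum_k\ell^d\phi(x_k)A_k(x)$, where
$$A_k(x)=\int_0^{\lambda_k^2\tau/2}\!\!\int_{\mathbb R^d}G_{\tau-t/\lambda_k^2}(x-x_k-y/\lambda_k)\,F(\Psi(t,y))\,dy\,dt.$$

For $0\le t'\le\tau/2$ we have
$$|G_{\tau-t'}(x-y')-G_\tau(x)|\lesssim\Big(\frac{t'}\tau+\frac{|y'|}{\sqrt\tau}\Big)\Big(1+\frac{|y'|}{\sqrt\tau}\Big)^{d+1}\rho_{\sqrt\tau}(x). \tag{19}$$
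To see this, scale to $\tau=1$ and use the mean value theorem with $\rho(x-y)\lesssim(1+|y|)^{d+1}\rho(x)$.

Put $\nu=\sqrt\tau/\ell$. Then $\nu\to\infty$ and $\lambda_k\sqrt\tau\ge\nu$. By (19), (6) and $m(\psi)=1$,
$$A_k(x)=G_\tau(x-x_k)+O\big(\nu^{-1}\rho_{\sqrt\tau}(x-x_k)\big).$$
By (19) again, replacing $G_\tau(x-x_k)$ by the average of $G_\tau(x-\cdot)$ over the cube $x_k+[0,\ell)^d$ makes an error of the same size.

Let $\phi_n$ be the step function equal to $\phi(x_k)$ on that cube. By (14),
$$\sum_k\ell^d\phi(x_k)A_k=e^{\tau\Delta}\phi_n+O(\nu^{-1})$$
uniformly. Since $\phi$ is bounded and uniformly continuous, (18) follows.

**Step 6: conclusion.** Choose $\eta$ small in terms of $\delta$, then $L$ large in terms of $\eta$ and $\delta$, then $n$ large. By (16), Lemma 5 applies. Its first estimate, together with (12), (13), (18) and $\|V(\tau)\|_\infty\lesssim\theta$, bounds the left side of (9) by
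$$C(\eta+L^{-1})\theta+o(1).$$
Here $C$ is independent of $\eta$ and $L$, and the $o(1)$ term is independent of $f$. This gives (9).

The second estimate of Lemma 5, together with (B1), (8) and (17), gives (10). Since $L$ depends only on $\delta$, so does $C_\delta$. ∎

## 4. Arbitrary jumps

Write $[f,g]$ for the line segment joining $f$ and $g$.

**Proposition 8.** *Let $f,g\in E$, suppose $S_tg$ exists on $[0,T]$, and let $\varepsilon\in(0,T)$. There are $w\in C_b^\infty$ and $\tau\in(0,\varepsilon)$ such that $S_t(f+w)$ exists on $[0,T]$ and*
$$\|w\|_X<\varepsilon,\qquad\sup_{\tau\le t\le T}\|S_t(f+w)-S_tg\|_\infty<\varepsilon. \tag{20}$$
*If $X$ is not borderline, we may also require*
$$\sup_{0\le t\le\tau}\operatorname{dist}_X\big(S_t(f+w),[f,g]\big)<\varepsilon. \tag{21}$$

*Proof.* If $s<s_*$, it suffices to treat the smaller, non-borderline space $B^{s'}_{r,\infty}$ with $s<s'<s_*$. So we may assume $q>q_*$.

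By continuous dependence in $E$ and uniform continuity of $t\mapsto S_tg$, the second part of (20) follows once $\tau$ and $\|S_\tau(f+w)-g\|_\infty$ are small enough.

Let $D=1+\|g-f\|_\infty$ and $0<\delta\le1/(2D)$. For an integer $K\ge D$, put $\phi=(g-f)/K$ and $\theta=D/K$. We choose pairs $(w^k,\tau_k)$ in the order $k=K,K-1,\dots,1$. Write
$$W_k=\sum_{j>k}w^j,\qquad y_k=f+k\phi+W_k,$$
so that $y_K=g$ and $y_{k-1}=(y_k-\phi)+w^k$.

Given $y_k$, take $(w^k,\tau_k)$ from Proposition 7 with $R=1+\|y_k-\phi\|_\infty$. Choose $n$ so large that

- $\tau_k\le\delta/K$;
- $\|(e^{t\Delta}-1)(y_k-\phi)\|_\infty\le\delta\theta$ for $0\le t\le\tau_k$;
- no Littlewood–Paley block meets both the spectrum of $w^k$ and that of some $w^j$, $j>k$.

Put $w=W_0$. By (B3) and (8),
$$\max_k\|W_k\|_X\lesssim C_\delta K^{1/q}(D/K)^{1/q_*}. \tag{22}$$

Let $u(t)=S_t(f+w)$, $t_k=\tau_1+\dots+\tau_k$ and $e_k=u(t_k)-y_k$, so that $e_0=0$. We show by induction that $u$ exists up to time $t_k$ and
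$$\|e_k\|_\infty\le2k\delta\theta\le2\delta D\le1.$$
Indeed, $u(t_{k-1})=(y_k-\phi+e_{k-1})+w^k$, and the term in parentheses has supremum norm at most the $R$ used to choose $w^k$. So $u$ exists up to time $t_k$, and (9) gives
$$\|e_k\|_\infty\le\delta\theta+\|(e^{\tau_k\Delta}-1)(y_k-\phi)\|_\infty+\|e_{k-1}\|_\infty\le2k\delta\theta.$$
With $\tau=t_K\le\delta$, we obtain $\|u(\tau)-g\|_\infty\le2\delta D$.

Suppose $X$ is not borderline and $t\in[t_{k-1},t_k]$. Since $y_k-\phi=f+(k-1)\phi+W_k$, estimate (10) and (B1) give
$$\|u(t)-(f+(k-1)\phi)\|_X\le C_\delta(D/K)^{1/q_*}+C\delta D+\|W_k\|_X,$$
with $C$ independent of $\delta$. The point $f+(k-1)\phi$ lies on $[f,g]$.

Now choose $\delta$ small and then $K$ large. The right side of (22) tends to zero as $K\to\infty$, because $q>q_*$. This proves (20) and (21). ∎

## 5. Proofs of the ill-posedness results

### Theorems 1(a) and 3(a)

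Fix $f\in X$, a solution $v$ on $(0,T]$, and $\varepsilon\in(0,T)$. Extend $v$ slightly beyond $T$ by local existence. For small $a>0$, the datum $g_0=v(a)$ satisfies
$$\sup_{\varepsilon\le t\le T}\|S_tg_0-v(t)\|_\infty<\varepsilon/2.$$

If $f\in\mathring X$, apply Proposition 8 to a smooth approximation of $f$ and to $g_0$. This proves (A).

Now let $X$ be non-borderline. Put $f_j=e^{\Delta/j}f\in C_b^\infty$ and $t_0=\varepsilon$. For $j=1,2,\dots$, apply Proposition 8 to the pair $(f_j,g_{j-1})$ with tolerance $\varepsilon_j=\min(2^{-j-2}\varepsilon,t_{j-1})$.

This gives a time $0<t_j<\varepsilon_j$ and a datum $g_j=f_j+w_j$ with $\|w_j\|_X<\varepsilon_j$. The solutions $U_j(t)=S_tg_j$ exist on $[0,T]$ and satisfy
$$\sup_{t_j\le t\le T}\|U_j(t)-U_{j-1}(t)\|_\infty<\varepsilon_j,\qquad
\sup_{0\le t\le t_j}\operatorname{dist}_X\big(U_j(t),[f_j,g_{j-1}]\big)<\varepsilon_j.$$

Since $t_j\downarrow0$, the sequence $U_j$ converges in $C([t,T];E)$ for every $t>0$. Duhamel's formula passes to the limit, so the limit $u$ is a solution on $(0,T]$. Since $\sum_j\varepsilon_j\le\varepsilon/4$, we have $\sup_{[\varepsilon,T]}\|u-v\|_\infty<\varepsilon$.

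It remains to identify the initial value. Let $j\ge2$ and $t\in[t_{j+1},t_j]$. Then $t\ge t_i$ for all $i>j$, so
$$\|u(t)-U_j(t)\|_\infty\le\sum_{i>j}\varepsilon_i.$$
Also $\|g_{j-1}-f_{j-1}\|_X<\varepsilon_{j-1}$. Hence
$$\operatorname{dist}_X\big(u(t),[f_j,f_{j-1}]\big)\lesssim2^{-j}\varepsilon\qquad\text{for }t_{j+1}\le t\le t_j. \tag{23}$$

If $f\in\mathring X$, then $f_j\to f$ in $X$, and (23) gives $u(t)\to f$ in $X$. This is (N).

For general $f\in X$, the $f_j$ are bounded in $X$ and converge to $f$ in $B^{s'}_{r,q}$ for every $s'<s$. By (23), the same is true of $u(t)$ as $t\downarrow0$. ∎

### Corollary 2

Apply (N) with $f=0$, $v=(2t)^{-1/2}$, $T=1$ and a small tolerance. We obtain $u(\varepsilon)\ge(1-\varepsilon)v(\varepsilon)$. The solution continues globally. Since $(1-\varepsilon)v$ is a subsolution, the inequality persists for all $t\ge\varepsilon$. ∎

### Theorem 4

The set of solutions on $(0,\infty)$, with the topology of locally uniform convergence, has a countable base of nonempty open sets $\mathcal U$. For each such $\mathcal U$ and each $N$, put
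$$O_{\mathcal U,N}=\{f\in\mathring X:\ S_\bullet J_nf\in\mathcal U\text{ for some }n\ge N\}.$$
This set is open, by continuous dependence in $E$.

By (A), the smooth $g$ with $S_\bullet g\in\mathcal U$ are dense in $\mathring X$. Each of them lies in $O_{\mathcal U,N}$, because $J_ng\to g$ uniformly. By Baire's theorem, $\bigcap_{\mathcal U,N}O_{\mathcal U,N}$ is a dense $G_\delta$. Its elements have the stated property. ∎

## 6. Sharpness

### Proof of Theorem 1(b)

This is the argument indicated in [COW] for $p=3$. Here $X\subset B^{-2/p}_{\infty,p}$, so (B1) gives $\|e^{t\Delta}f\|_{L^p(0,1;L^\infty)}\le C\|f\|_X$.

Let $u$ be a solution on $[t_0,t_1]$ with $t_1-t_0\le1$ and $\|u(t_0)\|_X\le A$. By Duhamel's formula, $N=\|u\|_{L^p(t_0,t_1;L^\infty)}$ satisfies
$$N\le CA+(t_1-t_0)^{1/p}N^p.$$
By continuity in $t_1$, there is $T(A)>0$ such that $N\le2CA$ whenever $t_1-t_0\le T(A)$. On such an interval,
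$$\|u(t)-e^{(t-t_0)\Delta}u(t_0)\|_\infty\le(2CA)^p,$$
which rules out (I).

Now suppose $u(t)$ and $\tilde u(t)$ tend to the same $f$ in $X$. Letting $t_0\downarrow0$ shows that both lie in $L^p(0,T;L^\infty)$ and satisfy Duhamel's formula from time $0$. Their difference $z$ is therefore bounded, and
$$\|z(t)\|_\infty\lesssim\int_0^t\big(\|u\|_\infty^{p-1}+\|\tilde u\|_\infty^{p-1}\big)\|z\|_\infty\,dt'.$$
Gronwall's lemma gives $z=0$. ∎

### Proof of Theorem 3(b)

*The embedding.* It suffices to treat $s=s_*$ and $q=q_*$. If $r\ge p$, then $X\subset B^{-2/p}_{p,p}$ by Hölder's inequality. If $r<p$ and $d\le\alpha$, the same holds by Bernstein's inequality.

Let $r<p$ and $d>\alpha$. Put $f_j=P_jf$, and normalize $f$ so that
$$\sum_j2^{-j\alpha(r-1)}\|f_j\|_r^r=1.$$
The left side is comparable to $\|f\|_X^r$. Split $f_j=a_j+b_j$, where $a_j=f_j\mathbf 1_{|f_j|>2^{j\alpha}}$. Since $\alpha(p-r)-2=-\alpha(r-1)$,
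$$\sum_j\|a_j\|_1\le1,\qquad\sum_j2^{-2j}\|b_j\|_p^p\le1.$$
Take enlarged projectors $\tilde P_j$ with $\tilde P_jP_j=P_j$. Then $f=\sum\tilde P_ja_j+\sum\tilde P_jb_j$. The first sum is bounded in $L^1$, and the second is bounded in $B^{-2/p}_{p,p}$ by (B2), the term $j=0$ being trivial.

*The estimate.* Let $u=S_tu_0$ and $\tilde u=S_t\tilde u_0$. Write $u_0-\tilde u_0=a+b$ with
$$\|a\|_1+\|b\|_{B^{-2/p}_{p,p}}\le2\|u_0-\tilde u_0\|_Y.$$
By mollifying a nearly optimal decomposition, we may take $b$ smooth and $a$ continuous. Put $h=e^{t\Delta}b$. By (B1), the norm of $h$ in $L^p_{t,x}=L^p((0,1)\times\mathbb T^d)$ is $\|b\|_{B^{-2/p}_{p,p}}$.

The function $z=u-\tilde u-h$ has $z(0)=a$ and
$$(\partial_t-\Delta)z=[F(u)-F(\tilde u+h)]+[F(\tilde u+h)-F(\tilde u)].$$
Since $\sigma=-1$, the first bracket has sign opposite to $z$. Multiply by smooth increasing approximations of $\operatorname{sgn}z$ and integrate, to get
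$$\|z(t)\|_1+\int_0^t\|F(u)-F(\tilde u+h)\|_1\,dt'\le\|a\|_1+\int_0^t\|F(\tilde u+h)-F(\tilde u)\|_1\,dt'. \tag{24}$$

The case $\tilde u_0=0$ of (24) shows that every solution satisfies $\|u\|_{L^p_{t,x}}\lesssim1+\|u_0\|_Y$. In general, for $t\le1$, Hölder's inequality bounds the right side of (24) by
$$\|a\|_1+C\big(\|\tilde u\|_{L^p_{t,x}}+\|h\|_{L^p_{t,x}}\big)^{p-1}\|h\|_{L^p_{t,x}}.$$
Since $\|u(t)-\tilde u(t)\|_Y\le\|z(t)\|_1+\|b\|_{B^{-2/p}_{p,p}}$, estimate (3) follows.

*Consequences.* The map $P_0:Y\to L^\infty$ is bounded, so (3) with $\tilde u_0=0$ rules out (I). For uniqueness, apply (3) to the data $u(t_0)$ and $\tilde u(t_0)$, and let $t_0\downarrow0$. ∎

## 7. Remarks

**1. Growth at $t=0$.** A solution with $u(t)\to0$ in $\mathcal C^{-2/p}$ satisfies $\|u(t)\|_\infty=o(t^{-1/p})$, which is below the self-similar rate in (2).

To see this, put $B=\sup_{t\le T}\|u(t)\|_{\mathcal C^{-2/p}}$ and $N=\sup_{t_0<t\le t_1}(t-t_0)^{1/p}\|u(t)\|_\infty$, where $0<t_0<t_1\le T\le1$. Duhamel's formula from time $(t_0+t)/2$ gives $N\le CB+CT^{1/p}N^p$. For small $T$, continuity in $t_1$ gives $N\le2CB$. Now let $t_0\downarrow0$ and then $T\downarrow0$.

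So our solutions from zero data in $\mathcal C^{-2/p}$ lie in $L^m_tL^\infty_x$ for every $m<p$, just outside the uniqueness class $L^p_{t,x}$. They satisfy Duhamel's formula from time $0$ as an improper integral converging in $L^\infty$.

**2. Other nonlinearities.** Let $\tilde F$ be locally Lipschitz with $\tilde F(u)=F(u)+o(|u|^p)$ as $|u|\to\infty$. Then
$$|\tilde F(a+b)-F(a)|\le\eta|a|^p+C_\eta(1+|b|^p).$$
This can replace (4) in Lemma 5, because $R\ge1$. The rest of the construction is unchanged. So Theorems 1(a) and 3(a) hold for $\partial_tu-\Delta u=\tilde F(u)$, and in particular for the Allen–Cahn equation.
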